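\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{{\cal S}}
\newcommand{\del}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Black Lenses of Arbitrary Topology in Five Dimensions}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

We prove that every lens space $L(p,q)$ is the horizon of an asymptotically flat, non-extremal black hole in five-dimensional minimal supergravity. The solutions are stationary and biaxisymmetric. They are analytic on and outside the horizon, with no conical or orbifold singularities and no closed timelike curves. The regular asymptotically flat black lenses known previously in this theory had horizon $L(p,1)$ in the supersymmetric case, and $L(2,1)$ otherwise. Our main tool is a procedure for gluing a small copy of one solution into a corner of the rod structure of another. We use it to nest a sequence of charged solitons, chosen by the Euclidean algorithm, with a black hole at the innermost corner. A fixed-point argument then balances all the rods exactly. The construction extends to any finite disjoint union of spheres, rings and lens spaces. Thus every horizon topology compatible with biaxial symmetry occurs.

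\newpage
\tableofcontents

\section{Introduction}

One of the ways in which five-dimensional gravity departs from four-dimensional experience is that a stationary black hole need not be spherical. If there are two commuting axial symmetries, each component of the horizon is $S^3$, $S^1\times S^2$ or a lens space $L(p,q)$ \cite{holyaz}. The second possibility is realised by the black ring \cite{empreal}. It has proved much harder to decide which lens spaces occur. The vacuum candidates are singular \cite{chenteo}, and the simplest vacuum rod structure is obstructed \cite{luctom}, so it is natural to turn to minimal supergravity, where magnetic flux can support the geometry outside the horizon.

L\"u, Mei and Pope \cite{lmp2}, extending their Ricci-flat metrics \cite{lmp1}, found charged solutions of this theory with lens-space horizons. In their analysis a horizon $L(n;m)$ is accompanied by a lens space $L(m;n)$ at infinity, so that the spacetime is asymptotically flat in the local sense. Regular black lenses with a Minkowski end were first obtained with the help of supersymmetry, for $L(2,1)$ in \cite{kunluc} and for $L(p,1)$ in \cite{tomnoz}. These are extremal, and no other lens spaces are possible for supersymmetric biaxisymmetric solutions \cite{breluc}. Very recently Armas \cite{armas} constructed a non-extremal $L(2,1)$ black lens, and raised the questions of higher $L(p,1)$, of general $L(p,q)$, and of a lens surrounded by a ring.

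For general $L(p,q)$ two kinds of result are available. Khuri and Rainone \cite{khurai} found formally asymptotically flat examples in a different theory, with Kaluza-Klein matter. In minimal supergravity, Alaee, Khuri and Kunduri \cite{akk}, following \cite{weinstein,kwy}, solved the reduced field equations for very general rod structures. They left open both the smoothness of the fields at the axes and the question of whether the conical singularities can be removed.

Our purpose here is to settle the question of horizon topology in this theory, by proving the following result.

\begin{quote}\it
Let ${\cal H}$ be any finite disjoint union of copies of $S^3$, $S^1\times S^2$ and lens spaces $L(p,q)$. Five-dimensional minimal supergravity has an asymptotically flat solution, invariant under $\R\times U(1)^2$, whose event horizon has cross-section ${\cal H}$. The metric and field strength are real-analytic on and outside the horizon, every component of the horizon has non-zero surface gravity, and the exterior is globally hyperbolic. If ${\cal H}$ is a single lens space, the exterior can be chosen to be a spin manifold.
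\end{quote}

\noindent
By asymptotically flat we mean that the spatial end is $\R^4$ minus a ball, and that in Cartesian coordinates of radius $R$ the metric differs from the Minkowski metric by $O(R^{-2})$ and the field strength is $O(R^{-3})$, with the corresponding fall-off for derivatives. The solutions are exact, but we do not obtain them in closed form.

The strategy is to build the rod structure one rod at a time. Near a corner, where two axes meet, any solution is approximately flat up to identifications of the angles. We may therefore replace a neighbourhood of the corner by a very small copy of a second solution that is locally flat at infinity. We show that the result can be corrected to an exact solution, with an arbitrarily small change in the normalised rod vectors. We then show that a known family of solitons supplies a new rod vector $\alpha\ell_++\beta\ell_-$, between given ones $\ell_\pm$, for all non-zero $\alpha$ and $\beta$ with $|\alpha|+|\beta|>1$. This range is large enough to run the Euclidean algorithm backwards, and since it is open the small errors can be absorbed by adjusting the solitons.

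Several of the ideas come from earlier work. The correction of an approximate harmonic map by the maximum principle is Weinstein's method \cite{weinstein}. Degenerating rod structures were combined with a fixed-point theorem by Li and Sun \cite{lisun}, in order to remove conical singularities from four-dimensional gravitational instantons. Small supersymmetric black holes inside solitons were studied in \cite{hkl}, and the solitons we use are those of \cite{ross,ccdm}. For smoothness at the axes we combine a version of the relation between axisymmetric sigma models and self-dual gauge fields \cite{witten,ward} with a regularity theorem of Bando and Siu \cite{bansiu}.

Section \ref{rodsec} sets up the sigma model, and section \ref{gluesec} describes the gluing procedure in general. The seed solutions are given in section \ref{seedsec}. We assemble them into black lenses in section \ref{lenssec}, and establish the global properties in section \ref{globalsec}. Appendix \ref{regapp} proves the regularity statements used in the text, and appendix \ref{ringapp} treats rings and disconnected horizons.

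\section{Rod Structures in Minimal $D=5$ Supergravity}\label{rodsec}

\subsection{The sigma model}

The bosonic Lagrangian is
\be
{\cal L}=R\,{*1}-\tfrac12{*F}\wedge F+\tfrac1{3\sqrt3}F\wedge F\wedge A\,.
\ee
We consider fields of the form
\begin{align}
ds^2&=\frac{e^{2\sigma}}{|f|}(d\rho^2+dz^2)-\frac{\rho^2}{|f|}dt^2+f_{ij}D\phi^iD\phi^j\,,\qquad D\phi^i=d\phi^i+\omega^i dt\,,\nonumber\\
F&=d\psi_i\wedge D\phi^i+E\wedge dt\,,\label{ansatz}
\end{align}
where $f_{ij}$ is a positive $2\times2$ matrix with determinant $|f|$, and all the functions and the 1-form $E$ are defined on the half-plane $\rho>0$. We write $\del_i=\del/\del\phi^i$.

The reduction of the field equations is well known \cite{cjlp,bccgsw,akk}. Introduce further potentials $\chi$ and $\zeta_i$, and with $[a,b]=a_1b_2-a_2b_1$ define
\be
\Upsilon=d\chi+\tfrac1{\sqrt3}[\psi,d\psi]\,,\qquad
\Theta_i=d\zeta_i+\psi_i\Big(d\chi+\tfrac1{3\sqrt3}[\psi,d\psi]\Big)\,.\label{forms}
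\ee
The eight fields $\Phi=(f_{ij},\psi_i,\chi,\zeta_i)$ are global Iwasawa coordinates on $X=G_{2(2)}/SO(4)$, with metric
\be
G=\tfrac14(d\log|f|)^2+\tfrac14{\rm tr}(f^{-1}df)^2+\tfrac12f^{ij}d\psi_id\psi_j
+\frac{\Upsilon^2+f^{ij}\Theta_i\Theta_j}{2|f|}\,.\label{target}
\ee
This space is complete, simply connected and non-positively curved. We denote its distance function by $d(\cdot\,,\cdot)$.

Regard $(\rho,z)$ as cylindrical coordinates on $\R^3$. An axisymmetric harmonic map $\Phi$ from $\R^3$ minus the axis into $X$ gives a solution (\ref{ansatz}), for the appropriate orientation, through
\be
d\omega^i=\frac{\rho}{|f|}f^{ij}\,{\star\Theta_j}\,,\qquad
E=-\frac{\rho}{|f|}\,{\star\Upsilon}\,,\qquad
2\,d\sigma\,d\log\rho\simeq\Phi^*G\,.\label{quad}
\ee
Here $\star$ is the Hodge dual on the half-plane, and $\simeq$ denotes equality of the trace-free parts of symmetric tensors. The harmonic map equations make (\ref{quad}) integrable. Conversely, a solution of the form (\ref{ansatz}) gives a harmonic map. Up to signs, $\Upsilon$ and $\Theta_i$ are the contractions of ${*F}$ and ${*d}(\del_i)^\flat$ with $\del_1$ and $\del_2$.

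We shall use the following isometries of $X$. The first are
\be
f\to LfL^T,\qquad \psi\to L\psi\,,\qquad \chi\to(\det L)\chi\,,\qquad \zeta\to(\det L)L\zeta\,,\label{gl2}
\ee
with $L\in GL(2,\R)$. They amount to a linear change of the $\phi^i$ and a rescaling of $t$. The second are
\be
\psi\to\psi+c\,,\qquad \chi\to\chi-\tfrac1{\sqrt3}[c,\psi]\,,\qquad
\zeta\to\zeta-c\chi+\tfrac1{3\sqrt3}(\psi+2c)[c,\psi]\,.\label{shift}
\ee
The third add a constant vector $k$ to $(\chi,\zeta_1,\zeta_2)$, and will be written $\Phi\to\Phi+k$. The last two kinds preserve $d\psi_i$, $\Upsilon$ and $\Theta_i$. We call any composition $\Lambda$ of these maps a gauge transformation. The formulae show that for any function $\eta$,
\be
\Lambda(\Phi+\eta k)=\Lambda\Phi+\eta\,\Lambda_*k\,,\label{affine}
\ee
where $\Lambda_*$ is a constant linear map.

\subsection{Admissible maps}

Given a centre $z_0$ on the axis, let $r^2=\rho^2+(z-z_0)^2$ and $z-z_0=r\cos\vartheta$, and define
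\be
s_1=r_1^2=r-(z-z_0)\,,\qquad s_2=r_2^2=r+(z-z_0)\,,\qquad R^2=s_1+s_2=2r\,.
\ee
Then $\rho=r_1r_2$ and $d\rho^2+dz^2=R^2(dr_1^2+dr_2^2)$. For $e=(e_1,e_2)$ equal to $(1,1)$, $(1,0)$ or $(0,1)$, we define the model map $\Phi_e$ by
\be
f={\rm diag}(\mu_1,\mu_2)\,,\qquad \mu_i=s_i^{e_i}\,,\qquad \psi_i=\chi=\zeta_i=0\,.
\ee
Each model describes flat spacetime, with metric $dr_1^2+dr_2^2$ on the half-plane. The half-line $s_i=0$ is a rotation axis if $e_i=1$, and a Rindler horizon if $e_i=0$. We write $\Phi_0$ for $\Phi_{(1,1)}$.

Fix a smooth function $\eta(\vartheta)$ that equals 1 for $\vartheta\le\pi/3$ and 0 for $\vartheta\ge2\pi/3$. We call a harmonic map $\Phi$ {\it admissible} if it has the following two properties.
\begin{itemize}
\item[(I)] Every point of the line $\rho=0$ has a neighbourhood on which $d(\Lambda\Phi,\Phi_e)$ is bounded, for some $\Lambda$, $e$ and $z_0$.
\item[(II)] There are constants $k$, $C$ and $r_0$ such that $d(\Phi,\Phi_0+\eta k)\le Cr^{-1/2}$ for $r\ge r_0$.
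\end{itemize}
The vector $k$ allows for electric charge and angular momenta. Moving the centre changes $\Phi_0+\eta k$ by a distance $O(1/r)$, so (II) does not depend on the centre.

These conditions divide the line $\rho=0$ into finitely many axis rods and horizon rods, the two semi-infinite rods being axes. A point where two axis rods meet is a {\it corner}. No periods are assigned to the $\phi^i$ for the present.

A {\it family} will mean a set of admissible maps $\Phi_\xi$, labelled by $\xi$ in a closed cube, such that $k$ and $\Phi_\xi(\rho,z)$ are continuous in all their arguments, (II) holds uniformly, and (I) holds locally uniformly in $\xi$ with continuous $\Lambda$ and $z_0$.

To describe the behaviour at $\rho=0$, write
\be
f_{ij}d\phi^id\phi^j=\lambda_1(d\phi^1)^2+\lambda_2(d\phi^2+B\,d\phi^1)^2\,,\qquad \lambda_i=\mu_ie^{2u_i}\,.
\ee
We denote the six axions by $x_\gamma$, where $\gamma=(\gamma_1,\gamma_2)$ is the weight under diagonal matrices $L$:
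\be
\begin{array}{c|cccccc}
x_\gamma&B&\psi_1&\psi_2&\chi&\zeta_1&\zeta_2\\ \hline
\gamma&(1,-1)&(1,0)&(0,1)&(1,1)&(2,1)&(1,2)
\end{array}
\ee
Now introduce an auxiliary $\C^2$, with coordinates $w_i$ such that $|w_i|=r_i$, and define on it
\be
Y(\Phi)=(u_1,u_2,Y_\gamma)\,,\qquad Y_\gamma=x_\gamma\,w_1^{-e_1\gamma_1}w_2^{-e_2\gamma_2}\,.
\ee
In appendix \ref{regapp} we prove two facts.
\begin{itemize}
\item[(T)] For any map $\Phi$, the quantities $|Y|$ and $d(\Phi,\Phi_e)$ are comparable as long as either is bounded. The tension $\tau(\Phi)$ of the map from $\R^3$ satisfies
\be
R^2\,|\tau(\Phi)|=\big|P(Y)\,\Delta_4Y+Q(Y)(\del Y,\del Y)\big|\,,\label{tension}
\ee
where $\Delta_4$ is the Laplacian of $\C^2$, and the linear map $P$ and bilinear map $Q$ are analytic in $Y$.
\item[(R)] Let $\Omega$ be relatively open in the closed half-plane. Suppose that $\Phi$ is harmonic, with $d(\Phi,\Phi_e)\le\delta\le\delta_0$, on $\Omega\cap\{\rho>0\}$. Then $Y$ is real-analytic on the whole preimage of $\Omega$ in $\C^2$. On compact subsets $\|Y\|_{C^n}\le C\delta$, where $C$ depends only on $n$, $\delta_0$ and the sets.
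\end{itemize}

When $e=(1,1)$, these statements are compatible with scaling. Let $D_\ep\Phi$ be the map obtained by applying (\ref{gl2}), with $L=\sqrt\ep\,{\bf 1}$, to $\Phi(\rho/\ep,z/\ep)$. Then
\be
Y(D_\ep\Phi)(w)=Y(\Phi)(w/\sqrt\ep)\,.
\ee
It is therefore natural to use the pointwise norms $|Y|_n=\sum_{j\le n}R^j|\del^jY|$.

At large $r$ we work in the sectors $U_+=\{\vartheta\le3\pi/4\}$ and $U_-=\{\vartheta\ge\pi/4\}$, setting $Y_+=Y(\Phi-k)$ in the first and $Y_-=Y(\Phi)$ in the second. At angles bounded away from the axis, adding $\eta k$ or $k$ changes $Y$ by $O(1/r)$. Applying (R) on rescaled annular sectors, we find that (II) implies
\be
|Y_\pm|_n=O(r^{-1/2})\,.\label{Yinf}
\ee

\subsection{Rod vectors}

Let $\cS$ denote the functions that are analytic in $(s_1,s_2)$ up to and including the boundary. Appendix \ref{regapp} shows that in the gauge provided by (I),
\begin{gather}
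u_i\in\cS\,,\qquad B\in\mu_1\cS\,,\qquad \psi_i\in\mu_i\cS\,,\label{reg1}\\
\chi\in\mu_1\mu_2\cS\,,\qquad \zeta_i\in\mu_i\mu_1\mu_2\cS\,,\label{reg2}\\
d\omega^i,\ E\ \in\ \frac{s_2}{\mu_2}\,\cS\,ds_1+\frac{s_1}{\mu_1}\,\cS\,ds_2\,.\label{reg3}
\end{gather}
It shows also that the metric is
\begin{align}
ds^2={}&e^{2\nu}(dr_1^2+dr_2^2)-\frac{s_1s_2}{\mu_1\mu_2}e^{-2u_1-2u_2}dt^2\nonumber\\
&+\mu_1e^{2u_1}(D\phi^1)^2+\mu_2e^{2u_2}(D\phi^2+B\,D\phi^1)^2\,,\label{locmet}
\end{align}
with $\nu\in\cS$, and that
\be
\nu-v_i\ \hbox{ is constant on } s_i=0\,,\qquad
v_i=\begin{cases}u_i&e_i=1\,,\\-u_1-u_2&e_i=0\,.\end{cases}\label{const}
\ee

On an axis rod $s_i=0$, the Killing vector
\be
\ell=\pm e^{\nu-u_i}\del_i\label{rodvec}
\ee
vanishes and has unit Euclidean surface gravity. This is the normalisation used in \cite{clpp,lmp2}. We call $\ell$ the {\it rod vector}, and fix its sign once for each rod. By (\ref{const}) it is the same at all points of the rod, so we may evaluate it wherever is convenient. The integration constant in $\sigma$ multiplies all the rod vectors by a common factor, and does not affect linear relations among them.

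Rod vectors are continuous in the following sense. Suppose that a sequence of harmonic maps converges locally uniformly in $\rho>0$, with $\sigma$ normalised at a fixed point. Suppose also that near an interior point of an axis rod (I) holds uniformly, with convergent $\Lambda$ and $z_0$. By (R), $Y$ then converges with all its derivatives near that point. So does $\nu$, by (\ref{quad}) and the equations (\ref{nueq}) below. Hence the rod vectors converge. In particular, they are continuous in any family.

Finally, each corner has a preferred gauge. Taking the corner as the centre, the $Y_\gamma$ vanish at $w=0$ because they have non-zero weight, and the $u_i(0)$ can be removed by a diagonal $L$. Then
\be
|Y|_n=O(R)=O(r^{1/2})\qquad\hbox{as }r\to0\,.\label{Ycorner}
\ee
We also require the rod vectors $\ell_+$ above the corner and $\ell_-$ below it to be positive multiples of $\del_1$ and $\del_2$. This gauge is unique, since the vanishing of $(\psi,\chi,\zeta)$ at the corner leaves only (\ref{gl2}), and $L$ is then fixed by the leading behaviour of $f$ and by the signs. By (R), it varies continuously in a family, and (\ref{Ycorner}) holds uniformly.

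\section{Gluing Solutions at a Corner}\label{gluesec}

In this section we give a general procedure for inserting one admissible map, $\Phi^{\rm in}$, at a corner of another, $\Phi^{\rm out}$. Both may vary in families. All the constants below are uniform in the parameters of these families and in the small gluing parameter $\ep$. We assume, as will be the case for our seeds, that the upper and lower semi-infinite rods of $\Phi^{\rm in}$ have rod vectors $\del_1$ and $\del_2$.

Place the corner at the origin and put $\Phi^{\rm out}$ in the preferred gauge. Let $k$ be the constant in (II) for $\Phi^{\rm in}$. For the small copy $D_\ep\Phi^{\rm in}$ it becomes
\be
k_\ep=(\ep\,k_\chi,\ \ep^{3/2}k_{\zeta_1},\ \ep^{3/2}k_{\zeta_2})\,.
\ee
This jump in the potentials must be carried out to infinity, and so we define
\be
\Psi_\ep=\begin{cases}D_\ep\Phi^{\rm in}&r\le\sqrt\ep\,,\\ \Phi^{\rm out}+\eta k_\ep&r\ge2\sqrt\ep\,.\end{cases}
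\ee
In the neck $\sqrt\ep\le r\le2\sqrt\ep$ we interpolate the coordinates $(u_i,x_\gamma)$ of these two maps linearly, using a fixed smooth cut-off function of $r/\sqrt\ep$. This interpolates $Y$ linearly, and commutes with the subtraction of $k_\ep$.

First we estimate the tension of $\Psi_\ep$. It vanishes for $r<\sqrt\ep$. In the neck we use the sectors $U_\pm$, subtracting $k_\ep$ in $U_+$. By (\ref{Yinf}), the inner map has $|Y_\pm|_2\le C(\ep/r)^{1/2}$. By (\ref{Ycorner}), the outer map has $|Y_\pm|_2\le C(r^{1/2}+\ep/r)$. Both bounds are $O(\ep^{1/4})$, and so (\ref{tension}) gives $|\tau|\le C\ep^{1/4}r^{-2}$ in the neck, right up to the axis.

For $r\ge2\sqrt\ep$ the tension is supported in the wedge $\pi/3\le\vartheta\le2\pi/3$, since adding a constant is an isometry. We claim that it is at most $C\ep r^{-3}$ there. For small $r$, the norm $|Y(\Phi^{\rm out})|_2$ is bounded and $\eta k_\ep$ changes $Y$ by $O(\ep/r)$ in this norm. Since $\Phi^{\rm out}$ is harmonic, the claim follows from (\ref{tension}). For large $r$ the same argument applies in the gauge in which $\Phi^{\rm out}$ satisfies (II), because of (\ref{affine}). The rest of the wedge is a compact subset of $\rho>0$, on which the perturbation is $O(\ep)$ in $C^2$. Altogether,
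\be
|\tau(\Psi_\ep)|\le C\ep^{1/2}r^{-5/2}\quad(r\ge\sqrt\ep)\,,\qquad \tau(\Psi_\ep)=0\quad(r<\sqrt\ep)\,.
\ee

Next we correct $\Psi_\ep$, following \cite{weinstein}. On $\R^3$ we have
\be
-\Delta(r^2+\ep)^{-1/4}=\tfrac32(r^2+\ep)^{-5/4}-\tfrac54r^2(r^2+\ep)^{-9/4}\ge\tfrac14(r^2+\ep)^{-5/4}\,.
\ee
Thus for a sufficiently large constant $C_1$, the function
\be
W_\ep=C_1\ep^{1/2}(r^2+\ep)^{-1/4}
\ee
satisfies $-\Delta W_\ep\ge|\tau(\Psi_\ep)|$.

We use two standard properties of a complete, simply-connected target of non-positive curvature. The Dirichlet problem for harmonic maps on a smooth bounded domain, with smooth data, has a unique smooth solution \cite{hkw}. Also, any two smooth maps obey
\be
\Delta\,d(\Phi,\Psi)\ge-|\tau(\Phi)|-|\tau(\Psi)|\label{subh}
\ee
in the weak sense \cite{schyau,weinstein}.

Exhaust $\R^3$ minus the axis by axisymmetric solid tori, and solve the Dirichlet problem on each with boundary values $\Psi_\ep$. The solutions are axisymmetric, by uniqueness. By (\ref{subh}) and the maximum principle, they lie within distance $W_\ep$ of $\Psi_\ep$. By (R), a subsequence converges on compact sets to a harmonic map $\Phi_\ep$, and
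\be
d(\Phi_\ep,\Psi_\ep)\le W_\ep\le C_1\min\big(\ep^{1/4},\ \ep^{1/2}r^{-1/2}\big)\,.\label{close}
\ee

Only one harmonic map satisfies (\ref{close}). Indeed, the distance between two such maps is bounded, is subharmonic off the axis, and tends to zero at infinity. A line in $\R^3$ is removable for bounded subharmonic functions, so this distance vanishes. It follows that for fixed $\ep$ the map $\Phi_\ep$ depends continuously on the parameters of the two families. For if the parameters converge, every subsequence of the solutions has a further subsequence converging to a harmonic map that obeys (\ref{close}) for the limiting parameters.

The map $\Psi_\ep$ satisfies (I) by construction. By (\ref{affine}), it satisfies (II) once we return to the original gauge of $\Phi^{\rm out}$. The bound (\ref{close}) passes both properties to $\Phi_\ep$. Thus $\Phi_\ep$ is again a family, labelled by the product of the two cubes. Its rods are those of $\Phi^{\rm out}$, with the finite rods of $\Phi^{\rm in}$ inserted at the corner. On each axis rod the kernel of $f$ is exactly the same as for $\Psi_\ep$, since maps at bounded distance have uniformly comparable matrices $f$.

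It remains to find the rod vectors. As $\ep\to0$, (\ref{close}) shows that $\Phi_\ep$ converges to $\Phi^{\rm out}$ away from the origin, with (I) holding uniformly. By the continuity property of section 2.3, the vectors of the old rods converge to their old values. In the same way $D_\ep^{-1}\Phi_\ep$, which is within $C_1\ep^{1/4}$ of $\Phi^{\rm in}$ for $r\le\ep^{-1/2}$, has rod vectors converging to those of $\Phi^{\rm in}$. The rod vectors of $\Phi_\ep$ and of $D_\ep^{-1}\Phi_\ep$ differ only by a common factor. Moreover the two rods that pass through the neck appear in both limits, and their vectors $\ell_\pm$ are constant along them. We arrive at the following conclusion.

\begin{quote}\it
As $\ep\to0$, the rod vectors inherited from $\Phi^{\rm out}$ tend to their original values. A finite rod of $\Phi^{\rm in}$ with vector $\alpha\del_1+\beta\del_2$ becomes a rod with vector
\be
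\ell=\alpha'\ell_++\beta'\ell_-\,,\qquad (\alpha',\beta')\to(\alpha,\beta)\,.\label{result}
\ee
If $\beta=0$, then $\beta'=0$ exactly.
\end{quote}

\noindent
The convergence is uniform in the parameters, because the cubes are compact and the argument applies equally when the parameters vary along a convergent sequence as $\ep\to0$.

\section{Seed Solutions}\label{seedsec}

We first explain how admissibility can be read off from a five-dimensional solution without computing $\chi$ and $\zeta_i$.

Suppose that (\ref{reg1}) and (\ref{reg3}) hold near a point of $\rho=0$, after a linear change of the angles and a shift of the $\psi_i$. Inverting (\ref{quad}) shows that $\Upsilon$ and $\Theta_i$ are $O(\sqrt{\mu_1\mu_2})$ in the metric $dr_1^2+dr_2^2$. By (\ref{forms}), so are $d\chi$ and $d\zeta_i$. Hence $\chi$ and $\zeta_i$ are constant along the axes near this point, and we may set them to zero there. Integrating away from an axis $r_j=0$ shows that they are $O(r_j\sqrt{\mu_1\mu_2})$, for each $j$ with $e_j=1$. Thus $Y$ is bounded, and (I) holds.

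Suppose also that the solution is asymptotically flat, with $(r_i,\phi^i)$ as polar coordinates on $\R^2\times\R^2$. Then $u_i$ and $Br_2/r_1$ are $O(R^{-2})$, while
\be
d\psi_i=O(r_iR^{-3})\,,\qquad \Upsilon=O(r_1r_2R^{-3})\,,\qquad \Theta_i=O(r_1r_2R^{-2})\,.
\ee
Choose $\psi_i$ to vanish on the semi-infinite rod $r_i=0$. Choose $(\chi,\zeta)$ to vanish on the lower semi-infinite rod, and let $k$ be its value on the upper one. Integration along arcs of constant $R$ gives first $\psi_i=O(r_i^2R^{-3})$, and then $Y_\pm=O(R^{-2})$. This implies (II).

\subsection{Solitons with magnetic flux}

We start from the charged rotating solution of \cite{cvetyoum}, in the form given in \cite{cclp} with vanishing gauge coupling. Take rotation parameters $a>1$ and $b>1$, and choose the charge and mass parameters to be
\be
q_0=-\frac{\hat a\hat b}{ab}\,,\qquad 2m_0=\hat a\hat b-q_0^2\,,\qquad\hbox{where}\quad \hat a=a^2-1\,,\quad \hat b=b^2-1\,.
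\ee
If the square of the radial coordinate of \cite{cclp} is written as $y-1$, the solution becomes
\begin{align}
ds^2={}&-dt^2-\frac{2q_0}{\Sigma}\,\tilde\varpi\,(dt-\varpi)+\frac{2m_0\Sigma-q_0^2}{\Sigma^2}(dt-\varpi)^2
+\Sigma\Big(\frac{dy^2}{4y(y+c)}+d\theta^2\Big)\nonumber\\
&+(y+\hat a)\sin^2\theta\,(d\phi^1)^2+(y+\hat b)\cos^2\theta\,(d\phi^2)^2\,,\nonumber\\
A={}&\frac{\sqrt3\,q_0}{\Sigma}(dt-\varpi)\,,\label{soliton}
\end{align}
where
\begin{gather}
\varpi=a\sin^2\theta\,d\phi^1+b\cos^2\theta\,d\phi^2\,,\qquad
\tilde\varpi=b\sin^2\theta\,d\phi^1+a\cos^2\theta\,d\phi^2\,,\nonumber\\
\Sigma=y+\hat a\cos^2\theta+\hat b\sin^2\theta\,,\qquad c=\frac{D}{a^2b^2}\,,\qquad D=(a^2+b^2-1)^2-a^2b^2>0\,.
\end{gather}
We take $y\ge0$ and $0\le\theta\le\pi/2$, so that $\Sigma>0$. These are the local solutions underlying the solitons of \cite{ross,ccdm}. We impose no quantisation condition on $a$ and $b$.

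The Killing vector $K=b\hat b\,\del_1+a\hat a\,\del_2$ satisfies, at $y=0$,
\be
\varpi(K)=ab\,\Sigma\,,\qquad \tilde\varpi(K)=(a^2+b^2-1)\Sigma-\hat a\hat b\,.
\ee
Since $2m_0a^2b^2=\hat a\hat b\,(a^2+b^2-1)$, the terms proportional to $dt-\varpi$ in $K^\flat$ cancel there. What remains is $(abq_0+\hat a\hat b)\tilde\varpi=0$. Thus $K^\flat$ vanishes at $y=0$, and $A(K)$ is constant there.

The determinant of the metric on the three Killing directions is $-\rho^2$, and the Weyl coordinates are
\be
\rho=\sqrt{y(y+c)}\,\sin\theta\cos\theta\,,\qquad z=\tfrac12(y+\tfrac12c)\cos2\theta\,.\label{weyl}
\ee
The determinant on the two angular directions is
\be
|f|=y\sin^2\theta\cos^2\theta\,\Big[y+\hat a+\hat b+\frac{\hat a\hat b}{\Sigma}\Big(\frac{\hat a\sin^2\theta}{b^2}+\frac{\hat b\cos^2\theta}{a^2}\Big)\Big]\,.\label{detf}
\ee
The bracket is positive. Since $f$ is positive definite at large $y$, it is so throughout $\rho>0$.

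There are three axis rods, at $\theta=0$, $y=0$ and $\theta=\pi/2$. With the centre at the upper corner $z_0=c/4$, we have
\be
s_1=(y+c)\sin^2\theta\,,\qquad s_2=y\cos^2\theta\,.\label{ssol}
\ee
For $\theta<\pi/2$ these are analytic coordinates equivalent to $(y,\sin^2\theta)$. In the basis $(\del_1,K)$, the components $f_{ii}$ and $g_{ti}$ therefore lie in $s_i\cS$, as do the $\psi_i=A_i$ after a constant shift. Also $f_{12}\in s_1s_2\cS$, and $|f|/(s_1s_2)$ is positive by (\ref{detf}). This gives (\ref{reg1}). It also gives (\ref{reg3}), since $\omega^i=f^{ij}g_{tj}$ and $E=dA_t-\omega^id\psi_i$. The lower corner is treated by exchanging the two planes. The fall-off at infinity is evident from (\ref{soliton}) and (\ref{weyl}). The solitons are thus admissible, and since everything is analytic in $(a,b)$, they form a family when $(a,b)$ varies continuously over a cube.

The semi-infinite rods have vectors $\del_1$ and $\del_2$. To normalise $K$, we approach $y=0$ along $\theta=0$. There (\ref{detf}) gives $K^2\approx\hat aD\,y$, while the squared proper distance to $y=0$ is approximately $\hat a\,y/c$. The finite rod therefore has vector
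\be
\ell=\frac{ab}{D}K=\alpha\,\del_1+\beta\,\del_2\,,\qquad \alpha=\frac{ab^2\,\hat b}{D}\,,\qquad \beta=\frac{a^2b\,\hat a}{D}\,.
\ee

We need the range of $(\alpha,\beta)$. Factorising $D$, we find
\be
\frac\beta\alpha=\frac{a^3-a}{b^3-b}\,,\qquad \alpha+\beta=\frac{ab(a+b)}{a^2+ab+b^2-1}\,,
\ee
and hence
\be
\frac{\del(\alpha+\beta)}{\del a}=\frac{b(2a+b)(b^2-1)}{(a^2+ab+b^2-1)^2}>0\,,
\ee
with a similar formula for the derivative in $b$. On a curve of fixed $\beta/\alpha$, the parameters $a$ and $b$ increase together from 1 to $\infty$, and so $\alpha+\beta$ increases strictly from 1 to $\infty$. Thus $(a,b)\mapsto(\alpha,\beta)$ is a continuous bijection onto the region $\alpha>0$, $\beta>0$, $\alpha+\beta>1$. By invariance of domain it is a homeomorphism. The reflections $\phi^i\to-\phi^i$ reverse the signs of $\alpha$ and $\beta$ independently. We may therefore label the solitons continuously by the points of the open set
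\be
\alpha\beta\ne0\,,\qquad |\alpha|+|\beta|>1\,.\label{range}
\ee

\subsection{The black hole}

The horizon will be supplied by the Schwarzschild-Tangherlini solution
\be
ds^2=-\frac{y\,dt^2}{y+1}+\frac{dy^2}{4y}+(y+1)\big(d\theta^2+\sin^2\theta\,(d\phi^1)^2+\cos^2\theta\,(d\phi^2)^2\big)\,,\label{schw}
\ee
with $F=0$. Equations (\ref{weyl}) and (\ref{ssol}) apply with $c=1$. At the upper end of the horizon $f={\rm diag}(s_1,(y+1)\cos^2\theta)$, which has the form (\ref{reg1}) with $e=(1,0)$, and the lower end is similar. This solution is therefore admissible. It has no finite axis rod, so inserting it at a corner simply replaces the corner by a horizon.

\section{Balanced Black Lens Solutions}\label{lenssec}

Let $p\ge2$ and $q$ be coprime. A horizon lying between axes with rod vectors ${\bf u}=(1,0)$ and $(q,p)$, in the period lattice $\Z^2$, has topology $L(p,q)$ \cite{holyaz}. We call a lattice vector {\it odd} if the sum of its components is odd. Replacing $q$ by $q-p$ if necessary, which does not change the lens space, we may assume that $(q,p)$ is odd.

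We first choose the remaining rods. Suppose that ${\bf v}$ is primitive and odd, with second component $p'\ge2$. By B\'ezout's identity there is a lattice vector ${\bf v}'$ with $\det({\bf v}',{\bf v})=\pm1$ whose second component lies strictly between 0 and $p'$. The vector ${\bf v}-{\bf v}'$ has the same two properties, and exactly one of ${\bf v}'$ and ${\bf v}-{\bf v}'$ is odd. We select the odd one, and repeat the step until the second component is 1. Starting from $(q,p)$ and numbering backwards, we obtain odd primitive vectors ${\bf v}_j=(q_j,p_j)$ with
\be
1=p_0<p_1<\dots<p_N=p\,,\qquad {\bf v}_N=(q,p)\,,\qquad \det({\bf v}_{j-1},{\bf v}_j)=\pm1\,.\label{chain}
\ee
Note that ${\bf u}$ and ${\bf v}_0$ form a basis of $\Z^2$. The rod structure we want is, from top to bottom,
\be
{\bf u}\,,\quad\hbox{horizon}\,,\quad{\bf v}_N\,,\quad{\bf v}_{N-1}\,,\quad\dots\,,\quad{\bf v}_0\,.\label{rods}
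\ee
From (\ref{chain}) we have
\be
{\bf v}_j=\alpha_j^*\,{\bf u}+\beta_j^*\,{\bf v}_{j-1}\,,\qquad \alpha_j^*=\pm\frac1{p_{j-1}}\,,\qquad \beta_j^*=\frac{p_j}{p_{j-1}}>1\,.\label{targets}
\ee
Every pair $(\alpha_j^*,\beta_j^*)$ therefore lies in the range (\ref{range}).

Let $\xi^*\in\R^{2N}$ be the list of these coefficients. Let ${\cal Q}$ be the closed cube of half-side $\delta$ centred on $\xi^*$, with $\delta$ so small that each pair in $\xi=(\alpha_j,\beta_j)\in{\cal Q}$ still obeys (\ref{range}).

We begin with Minkowski spacetime $\Phi_0$, whose upper and lower rod vectors we call $\ell_+$ and $\ell_0$. At its corner we insert the soliton $(\alpha_1,\beta_1)$, creating a rod with vector $\ell_1$. At the new corner between $\ell_+$ and $\ell_1$ we insert the soliton $(\alpha_2,\beta_2)$, and so on. After $N$ steps, we insert (\ref{schw}) at the corner between $\ell_+$ and $\ell_N$. At each step the gluing parameter is chosen independently of $\xi$, after the earlier ones have been fixed.

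The outcome is a family $\Phi_\xi$, whose rod vectors obey
\be
\ell_j=\alpha_j'\,\ell_++\beta_j'\,\ell_{j-1}\,.
\ee
The vectors $\ell_+$ and $\ell_{j-1}$ are linearly independent, since they once met at a corner and gluing preserves their directions. The coefficients $\xi'=(\alpha_j',\beta_j')$ are therefore well-defined continuous functions of $\xi$.

By section \ref{gluesec}, we can take each gluing parameter so small that the new coefficients are within $\delta/(N+1)$ of those of the seed, and the existing coefficients change by at most $\delta/(N+1)$, for all $\xi\in{\cal Q}$. Then every component of $\xi'(\xi)-\xi$ is at most $\delta$ in magnitude. Consequently
\be
\xi\longmapsto\xi^*+\xi-\xi'(\xi)\label{brouwer}
\ee
is a continuous map of ${\cal Q}$ into itself. By Brouwer's theorem it has a fixed point, and at this point $\xi'=\xi^*$ exactly.

For this solution, (\ref{targets}) shows that the linear map taking ${\bf u}$ to $\ell_+$ and ${\bf v}_0$ to $\ell_0$ takes every ${\bf v}_j$ to $\ell_j$. We now make the angles periodic, with period lattice generated by $2\pi\ell_+$ and $2\pi\ell_0$. The normalised rod vectors are then precisely the integer vectors (\ref{rods}).

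As an example, consider $L(5,2)$, the simplest lens space forbidden by supersymmetry. The rod structure is
\be
(1,0)\,,\quad\hbox{horizon}\,,\quad(2,5)\,,\quad(1,2)\,,\quad(0,1)\,,
\ee
and the two solitons have $(\alpha,\beta)$ close to $(1,2)$ and $(-\frac12,\frac52)$.

\section{Global Analysis}\label{globalsec}

We now show that the balanced solutions have the properties stated in the introduction. Apart from the discussion of spin structures, we use only three facts: the map is admissible, each rod vector is primitive in the lattice, and the two rod vectors at each corner and at infinity form a basis of the lattice.

Consider first a corner. Rescale the angles in (\ref{locmet}) so that the two rod vectors are $\del_1$ and $\del_2$. The angles then have independent periods $2\pi$, and (\ref{const}) and (\ref{rodvec}) give $\nu-u_i\in s_i\cS$. Hence
\be
e^{2\nu}dr_i^2+s_ie^{2u_i}(d\phi^i)^2\ \in\ e^{2\nu}\big(dr_i^2+r_i^2(d\phi^i)^2\big)+\cS\,(s_id\phi^i)^2\,.
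\ee
The functions $s_i$ and the forms $s_id\phi^i$ and $ds_i\wedge d\phi^i$ are polynomial in the Cartesian coordinates of the two planes. By (\ref{reg1}) and (\ref{reg3}), all the other terms in the metric and in $F$ are built from these, $ds_i$ and $dt$, with coefficients in $\cS$. The fields are therefore analytic, and the metric is Lorentzian, on a neighbourhood of the corner in $\R\times\R^4$. At an interior point of an axis rod the same argument applies in one plane. Since the rod vector is primitive, the remaining identification translates the other angle, and so it acts freely. Thus there are no conical or orbifold singularities, and no Dirac-Misner strings.

Next consider a horizon $s_2=0$, in a neighbourhood with $e=(1,0)$, which may include an endpoint of the rod. By (\ref{reg3}) and (\ref{const}), the $\omega^i$ take constant values $\omega_H^i$ on the horizon, and $e^{v_2-\nu}$ takes a constant value $\kappa>0$. Define
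\be
\tilde\phi^i=\phi^i+\omega_H^i\,t\,,\qquad U=-r_2e^{-\kappa t}\,,\qquad V=r_2e^{\kappa t}\,.
\ee
Then
\be
s_2=-UV\,,\qquad s_2\,dt=\frac{V\,dU-U\,dV}{2\kappa}\,,\qquad ds_2\wedge dt=\frac{dV\wedge dU}{\kappa}\,.
\ee
We have $D\phi^i\in d\tilde\phi^i+\cS\,s_2dt$, and
\be
e^{2\nu}dr_2^2-s_2e^{2v_2}dt^2\ \in\ -e^{2\nu}dU\,dV+\cS\,(s_2dt)^2\,.
\ee
By (\ref{reg3}), $E\wedge dt$ is a combination of $ds_1\wedge s_2dt$ and $ds_2\wedge dt$. The $(r_1,\tilde\phi^1)$ plane is treated as before. The solution therefore extends analytically through a bifurcate Killing horizon. Its surface gravity is $\kappa$, up to the constant rescaling of $t$ between gauges, and so is non-zero. For the rod structure (\ref{rods}), its cross-section is $L(p,q)$.

At infinity we must improve on the fall-off in (II). Let $\Phi_\infty$ have the same $f$ as $\Phi_0$, with
\be
\psi_i=0\,,\qquad \chi=k_\chi\frac{s_2}{R^2}\,,\qquad \zeta_i=\eta\,k_{\zeta_i}\,.
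\ee
Its distance from $\Phi_0+\eta k$ is $O(1/r)$. The $\chi$ components of its $Y_-$ and $Y_+$ are
\be
\frac{k_\chi\,\bar w_2}{w_1R^2}\qquad\hbox{and}\qquad-\frac{k_\chi\,\bar w_1}{w_2R^2}\,.
\ee
These are $O(R^{-2})$ in their sectors, and are annihilated by $\Delta_4$. The $\zeta$ components are $O(R^{-3})$. It follows from (\ref{tension}) that $|\tau(\Phi_\infty)|=O(R^{-7})=O(r^{-7/2})$. Now
\be
-\Delta\big(r^{-1}-r^{-3/2}\big)=\tfrac34r^{-7/2}\,,
\ee
and outside a large ball $d(\Phi,\Phi_\infty)$ is bounded and tends to zero at infinity. Applying (\ref{subh}) and the maximum principle there, with the axis again removable, we obtain $d(\Phi,\Phi_\infty)=O(1/r)$. By (R), $|Y_\pm|_n=O(R^{-2})$ for every $n$.

We insert this into (\ref{quad}) and (\ref{nueq}) on rescaled annuli. Over the annulus from $R$ to $2R$, the functions $\nu$ and $\omega^i$ vary by $O(R^{-2})$ and $O(R^{-3})$ respectively, with the corresponding bounds on derivatives. They thus have limits at infinity, which we set to zero by the choice of integration constants. The constants $\nu-u_i$ on the semi-infinite rods then vanish. Hence the two rod vectors at infinity are $\del_1$ and $\del_2$, and the $\phi^i$ have independent periods $2\pi$. Passing to Cartesian coordinates exactly as at a corner, we find
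\be
ds^2=-dt^2+\sum_{i=1}^2\big(dr_i^2+r_i^2(d\phi^i)^2\big)+O(R^{-2})\,,\qquad F=O(R^{-3})\,.
\ee
The spacetime is asymptotically flat, with no quotient.

We turn to the causal structure. The lapse ${\cal N}=\rho/\sqrt{|f|}$ is positive and finite everywhere outside the horizon, including on the axes, as (\ref{locmet}) shows. Since $g^{tt}=-{\cal N}^{-2}$, the coordinate $t$ is a time function, and there are no closed causal curves. The projection of a causal curve to the half-plane has proper speed at most ${\cal N}$ with respect to $t$. The lapse is bounded, and vanishes linearly with proper distance at the horizon, so in a finite interval of $t$ the curve stays in a compact part of the exterior. The surfaces of constant $t$ are therefore Cauchy surfaces for the exterior. Curves with $D\phi^i=0$ and speed less than ${\cal N}$ are timelike, and they join any exterior point to the asymptotic region in both time directions. The exterior is thus the domain of outer communication, and the Killing horizon that bounds it is the event horizon.

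Finally, the black lenses (\ref{rods}) are spin. Away from the axes, a spatial slice is the product of the half-plane and a torus. Give it the spin structure which, in a torus-invariant frame, is antiperiodic around exactly the odd lattice vectors. A spin structure extends over an axis when it is antiperiodic around the collapsing circle, and all the vectors in (\ref{rods}) are odd. The corners have codimension four, and give no further obstruction.

This completes the proof for a single lens space. The remaining horizons are treated in appendix \ref{ringapp}.

It is worth comparing with the rod structure of \cite{lmp2}. There the three rod vectors obey $\ell_3=m\ell_1+n\ell_2$, with $\ell_1$ and $\ell_2$ generating the lattice and the horizon lying between $\ell_3$ and $\ell_1$. In our construction this corresponds to a single soliton, with $(\alpha^*,\beta^*)=(1/m,-n/m)$. Condition (\ref{range}) holds for all coprime $n\ge m\ge1$. The same argument therefore gives a regular non-extremal black hole with horizon $L(n;m)$, and with $L(m;n)$ at infinity, for all these values. The asymptotically flat case $m=1$ yields only $L(n;1)$. It is the additional rods in (\ref{rods}) that make the horizon topology independent of the topology at infinity.

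\section{Conclusions}

We have shown that five-dimensional minimal supergravity has regular, asymptotically flat, non-extremal black holes with every horizon topology permitted by biaxial symmetry. In particular, the restriction to $L(p,1)$ found in \cite{breluc} is a consequence of supersymmetry. It is not imposed by the field equations, or by the existence of a spin structure.

The proof rested on a procedure for inserting one solution at a corner of another, and on the range (\ref{range}) of rod vectors supplied by the solitons. The procedure accepts any admissible seed, and so it can be used to generate other configurations. The regularity result of appendix \ref{regapp} is also independent of our application, since it assumes only that the harmonic map stays within a bounded distance of a flat model.

The method has its limitations. It produces black holes that are small compared with the surrounding bubbles, whose sizes are themselves widely separated. We have not determined how far the solutions continue beyond this regime, or whether they are stable. The method also does not decide the vacuum problem, since every soliton in (\ref{range}) has a non-zero gauge field. It would be interesting to find the $L(5,2)$ solution in closed form, so that its thermodynamics could be compared with that of the $L(2,1)$ lens in \cite{armas}.

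\bigskip
\centerline{\bf\Large Appendices}
\appendix

\section{Regularity at the Axes and Horizons}\label{regapp}

In this appendix we prove (T), (R) and (\ref{reg1})--(\ref{const}).

\subsection{The harmonic map}

The seven-dimensional representation of $G_{2(2)}$ embeds $X$ in the positive symmetric matrices, totally geodesically and isometrically up to a constant factor \cite{cjlp,bccgsw}. In Iwasawa form the matrix is
\be
M={\bf n}^T\lambda_1^{-h_1}\lambda_2^{-h_2}\,{\bf n}\,,\qquad {\bf n}=\exp\sum_\gamma\tilde x_\gamma E_\gamma\,,\qquad h_iE_\gamma-E_\gamma h_i=\gamma_iE_\gamma\,.
\ee
The $E_\gamma$ are strictly upper triangular. The $h_i$ are diagonal, with joint eigenvalues $(0,0)$, $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. The $\tilde x_\gamma$ are related to the $x_\gamma$ by an invertible polynomial substitution that respects the weights. We shall not need its explicit form.

The tension is given by the divergence of $M^{-1}\nabla M$ on $\R^3$. For a function of $r_1$ and $r_2$,
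\be
R^2\,\nabla\cdot(M^{-1}\nabla M)=\sum_i\frac1{r_i}\del_{r_i}\big(r_iM^{-1}\del_{r_i}M\big)=4\sum_i\del_{\bar w_i}\big(M^{-1}\del_{w_i}M\big)\,.\label{yang}
\ee
The last expression is the Hermitian Yang-Mills operator on $\C^2$. It changes only by conjugation under $M\to g^\dagger Mg$, when $g$ is holomorphic and invertible. Since the $h_i$ have integer eigenvalues, we may take $g=w_1^{e_1h_1}w_2^{e_2h_2}$ on the set $w_1w_2\ne0$. This gives
\be
H\equiv g^\dagger Mg=\tilde{\bf n}^\dagger\,e^{-2u_1h_1-2u_2h_2}\,\tilde{\bf n}\,,\qquad \tilde{\bf n}=g^{-1}{\bf n}\,g\,.
\ee
By the weights, $\tilde{\bf n}$ is obtained from ${\bf n}$ by replacing each $x_\gamma$ by $Y_\gamma$. Hence $H$ is an analytic function of $Y$, equal to the identity at $Y=0$. Conversely $Y$ is an analytic function of $H$, because the triangular factorisation of a positive Hermitian matrix is analytic.

The model $\Phi_e$ has $M=(gg^\dagger)^{-1}$, so $d(\Phi,\Phi_e)$ is a constant multiple of $|\log H|$. By (\ref{yang}), $R^2|\tau|$ is a constant multiple of the norm of
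\be
H^{-1/2}\Big(\Delta_4H-4\sum_i\del_{\bar w_i}H\,H^{-1}\del_{w_i}H\Big)H^{-1/2}\,.
\ee
These two observations prove (T).

Under the hypotheses of (R), $H$ and $H^{-1}$ are bounded, and on $w_1w_2\ne0$ we have
\be
\Delta_4H=4\sum_i\del_{\bar w_i}H\,H^{-1}\del_{w_i}H\,.\label{hym}
\ee
Since $\del_{\bar w_i}H=(\del_{w_i}H)^\dagger$, the trace of this equation gives $\Delta_4\,{\rm tr}H\ge c_0|\nabla H|^2$ with $c_0>0$. Multiplying by $\varphi^2$ and integrating by parts, we obtain
\be
\int\varphi^2|\nabla H|^2\le C\int|\nabla\varphi|^2
\ee
for test functions $\varphi$ supported away from $w_1w_2=0$. This set has real codimension two, so it can be excised by logarithmic cut-off functions whose gradients tend to zero in $L^2$. It follows that $H\in W^{1,2}_{\rm loc}$ across the set. The same cut-off functions then show that $\sum_i\del_{\bar w_i}(H^{-1}\del_{w_i}H)=0$ holds weakly across it.

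We now use Proposition 1 of Bando and Siu \cite{bansiu}. In the case we need, it states that a positive Hermitian matrix function $H\in W^{1,2}$, with $H$ and $H^{-1}$ bounded, which solves this equation weakly, belongs to $C^{1,\alpha}_{\rm loc}$ for every $0<\alpha<1$. It also provides interior estimates depending only on the bounds for $H$ and $H^{-1}$ and on the domain.

Schauder estimates applied to (\ref{hym}) then bound all the derivatives of $H$. Being a smooth solution of an analytic elliptic system, $H$ is real-analytic. Finally, we may read (\ref{hym}) as a homogeneous linear elliptic system for $H-1$, whose coefficients $\del_{\bar w_i}H\,H^{-1}$ are now bounded in every $C^n$ norm. The interior estimates for this system give $\|H-1\|_{C^n}\le C\sup|H-1|\le C'\delta$. This proves (R).

\subsection{The five-dimensional fields}

The $u_i$ are invariant under phase rotations of the $w_i$, while $Y_\gamma$ has charge $-e_i\gamma_i$ under that of $w_i$. The power series of an analytic function of charge $-n$ shows that it is an analytic function of $|w|^2$, multiplied by $\bar w^n$ if $n\ge0$ and by $w^{-n}$ if $n<0$. Hence $u_i\in\cS$ and
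\be
x_\gamma\in\mu_1^{\max(\gamma_1,0)}\mu_2^{\max(\gamma_2,0)}\cS\,.\label{xreg}
\ee
These are (\ref{reg1}) and (\ref{reg2}).

Let ${\cal M}=\cS\,ds_1/\mu_1+\cS\,ds_2/\mu_2$. From (\ref{forms}) and (\ref{xreg}), we have $\Upsilon\in\mu_1\mu_2{\cal M}$ and $\Theta_i\in\mu_i\mu_1\mu_2{\cal M}$. Also $f^{ii}\in\cS/\mu_i$ and $f^{12}\in\cS$. Thus $\Upsilon/|f|$ and $f^{ij}\Theta_j/|f|$ belong to ${\cal M}$. Since
\be
\rho\,{\star ds_1}=\pm s_1\,ds_2\,,\qquad \rho\,{\star ds_2}=\mp s_2\,ds_1\,,
\ee
the first two equations in (\ref{quad}) give (\ref{reg3}).

It remains to treat $\nu$. With $l_i=dr_i/r_i$ and $y_i=\frac12\log\lambda_i$, so that $dy_i=e_il_i+du_i$, the metric (\ref{target}) is
\be
G=2(dy_1^2+dy_1dy_2+dy_2^2)+T\,,\qquad T=\tfrac12\sum_\gamma\lambda_1^{-\gamma_1}\lambda_2^{-\gamma_2}\,\Pi_\gamma^2\,.
\ee
Here the $\Pi_\gamma$ are the forms $dB$, $d\psi_1-B\,d\psi_2$, $d\psi_2$, $\Upsilon$, $\Theta_1-B\Theta_2$ and $\Theta_2$, each of which is a polynomial of weight $\gamma$ in the axions and their differentials. By (\ref{xreg}), the quotients of $x_\gamma$ and of $dx_\gamma$ by $r_1^{e_1\gamma_1}r_2^{e_2\gamma_2}$ extend analytically through $r_i=0$, with parity $(-1)^{e_i\gamma_i}$ under $r_i\to-r_i$. The same therefore holds for $\Pi_\gamma$. It follows that the tensor
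\be
Z=2(du_1^2+du_1du_2+du_2^2)+T=Z_{ij}\,dr_idr_j
\ee
is analytic and invariant under both reflections. Thus $Z_{11},Z_{22}\in\cS$ and $Z_{12}\in r_1r_2\cS$.

By the definition of $\nu$ in (\ref{locmet}), $\sigma$ differs from its value for the model by $\nu+u_1+u_2$. We subtract the last equation of (\ref{quad}) for the model from the same equation for $\Phi$, using $d\log\rho=l_1+l_2$. The terms quadratic in the $l_i$ cancel, leaving
\be
2\,l_1\,d(\nu-v_1)+2\,l_2\,d(\nu-v_2)\simeq Z\,.
\ee
Its two components are
\begin{align}
\del_{s_1}(\nu-v_1)-\del_{s_2}(\nu-v_2)&=\tfrac14(Z_{11}-Z_{22})\ \in\cS\,,\nonumber\\
s_1\del_{s_1}(\nu-v_2)+s_2\del_{s_2}(\nu-v_1)&=\tfrac12r_1r_2Z_{12}\ \in s_1s_2\cS\,.\label{nueq}
\end{align}
As a linear system for the derivatives of $\nu$, this has determinant $s_1+s_2$. Hence $\nu\in\cS$ away from $s=0$.

Near $s=0$, the second equation reads $(s_1\del_{s_1}+s_2\del_{s_2})\nu=j(s)$, where $j\in\cS$ and $j(0)=0$. So $\nu$ is the sum of the analytic function $\int_0^1j(xs)\,dx/x$ and a function $\nu_0$ that is homogeneous of degree zero. By the first equation $(\del_{s_1}-\del_{s_2})\nu_0$ is bounded. It is also homogeneous of degree $-1$, and so it vanishes. Therefore $\nu_0$ is constant, and $\nu\in\cS$ at $s=0$ too. Setting $s_1=0$ or $s_2=0$ in the second equation of (\ref{nueq}) now gives (\ref{const}).

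\section{Black Rings and Disconnected Horizons}\label{ringapp}

To obtain ring components we need one more seed, the vacuum black ring before it is balanced \cite{empreal,erreview}. Fixing its scale and its thickness parameter, we have
\begin{align}
ds^2={}&-\frac{h(y)}{h(x)}\Big(dt-C_0\frac{1+y}{h(y)}d\psi\Big)^2\nonumber\\
&+\frac{h(x)}{(x-y)^2}\Big[-\frac{G(y)}{h(y)}d\psi^2-\frac{dy^2}{G(y)}+\frac{dx^2}{G(x)}+\frac{G(x)}{h(x)}d\phi^2\Big]\,,
\end{align}
where in this appendix $\psi$ and $\phi$ are angles, and
\be
h(x)=1+\lambda x\,,\qquad G(x)=(1-x^2)(1+\tfrac12x)\,,\qquad C_0^2=\lambda(\lambda-\tfrac12)\frac{1+\lambda}{1-\lambda}\,.
\ee
The ranges are $\frac12<\lambda<1$, $-1\le x\le1$ and $-2\le y\le-1$. The rods, in order, are the axis $x=-1$, the horizon $y=-2$, the finite axis $x=1$ and the axis $y=-1$. We take the first to be the upper one.

The matrix $f$ is diagonal, with $f_{\phi\phi}=G(x)/(x-y)^2$ and
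\begin{align}
f_{\psi\psi}=\frac{-(1+y)}{h(x)(x-y)^2}\Big[&\big(h(x)+\lambda(x-y)\big)(1-y)(1+\tfrac12y)\nonumber\\
&+(x-y)^2\big(\lambda^2+C_0^2-\tfrac12\lambda y\big)\Big]\,.
\end{align}
The bracket is positive throughout the coordinate range. Since $g_{t\psi}=C_0(1+y)/h(x)$, the function $\omega^\psi=g_{t\psi}/f_{\psi\psi}$ is analytic, and is constant on the horizon. We have $\rho^2=-G(x)G(y)/(x-y)^4$. With the centre at any of the three rod endpoints, $s_1$ and $s_2$ are products of linear factors of $G(x)$ and $G(y)$ divided by $(x-y)^2$, and each has a simple zero on one of the two rods that meet there \cite{harmark}. Thus (\ref{reg1}) and (\ref{reg3}) hold. The solution is asymptotically flat once the angles are rescaled so that the semi-infinite rods have vectors $\del_1$ and $\del_2$. By the criterion of section \ref{seedsec}, it gives a family of admissible maps on any closed interval of $\lambda$.

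The rod vectors at $x=\pm1$ are $2\sqrt{h(\pm1)}\,|G'(\pm1)|^{-1}\del/\del\phi$. The finite rod therefore has
\be
\ell=\alpha\,\del_1\,,\qquad \alpha=\frac13\sqrt{\frac{1+\lambda}{1-\lambda}}\,.
\ee
This is strictly increasing in $\lambda$, and passes through the balanced value $\alpha=1$ at $\lambda=\frac45$. We may thus use $\alpha$, near 1, as the parameter of the seed. When the ring is inserted at a corner, (\ref{result}) gives $\ell=\alpha'\ell_+$ exactly. A ring therefore brings one parameter and one balance condition, $\alpha'=1$. When this holds, the horizon lies between two rods with the same vector and is $S^1\times S^2$. The new corner has the same pair of rod vectors as the old one.

Now let ${\cal H}$ have $n$ components. The values $(\alpha^*,\beta^*)=(1,1)$ lie in the range (\ref{range}). They replace a corner whose rod vectors form a lattice basis by two such corners, $(\ell_+,\ell_++\ell_-)$ and $(\ell_++\ell_-,\ell_-)$. Starting from Minkowski spacetime, we use $n-1$ solitons with these target values to produce $n$ corners, one for each component of ${\cal H}$. For a sphere we insert (\ref{schw}). For a ring we insert the seed above, with target value $\alpha^*=1$. For a lens space we carry out the insertions of section \ref{lenssec}, with the two rod vectors at the corner playing the roles of ${\bf u}$ and ${\bf v}_0$.

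Let $\xi$ be the list of the parameters of all the seeds, ranging over a small cube about the target values $\xi^*$. Let $\xi'$ be the list of the actual coefficients expressing each inserted rod vector in terms of the two rods between which it was inserted, with a single coefficient for each ring. There are finitely many insertions, so the gluing parameters can again be chosen successively to make (\ref{brouwer}) a continuous map of the cube into itself. At a fixed point, every rod vector is primitive in the lattice generated by the two vectors at infinity, and the pair at each remaining corner is a basis. Section \ref{globalsec} then applies, and gives a regular asymptotically flat solution with non-degenerate horizon ${\cal H}$. This completes the proof of the result stated in the introduction.

\end{document}
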